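\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{notn}{Notation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\act}{\triangleright}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\textsf{(L)}}
\newcommand{\cA}{\textsf{(A)}}
\newcommand{\cM}{\textsf{(M)}}

\begin{document}
\numberwithin{equation}{section}

\title{Primeness of completed group algebras\\ beyond the $p$-adic analytic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
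\maketitle

\begin{abstract}
Let $k$ be a finite field of characteristic $p$. Let $G$ be a closed subgroup of $GL_n(R)$ for a complete Noetherian local ring $R$ with finite residue field of characteristic $p$, or a compact analytic group over a local field of residue characteristic $p$, or a virtually pro-$p$ group with the ascending chain condition on closed normal subgroups. We prove that the completed group algebra $kG$ is prime if and only if $G$ has no non-trivial finite normal subgroup, and that it is semiprime if and only if $G$ has no finite normal subgroup of order divisible by $p$. We also find the extended centroid of $kG$ in the prime case.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a virtually pro-$p$ profinite group, $k$ a finite field of characteristic $p$, and $kG$ the completed group algebra. When is $kG$ a prime ring?

For ordinary group algebras the answer is Connell's theorem \cite{connell}: finite normal subgroups are the only obstruction. Passman's theorem gives the corresponding criterion for semiprimeness (see \cite[Chapter 4]{passmanAS}). Ardakov and Brown \cite[Theorems A and B]{AB} proved both criteria for $kG$ when $G$ is $p$-adic analytic. In that case $kG$ is Noetherian, and is a finite crossed product over a domain. For other groups, primeness can be deduced when some associated graded ring happens to be prime, as it is for free pro-$p$ groups, but we know of no general criterion in the literature. Already in $PGL_2(\mathbb{F}_p[[t]])$, every open subgroup contains an infinite elementary abelian $p$-group, so its completed group algebra is neither Noetherian nor a domain.

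We answer the question for the groups satisfying any one of the following conditions.
\begin{itemize}
\item[\cL] $G$ is a closed subgroup of $GL_n(R)$, where $R$ is a commutative complete Noetherian local ring with finite residue field of characteristic $p$.
\item[\cA] $G$ is a compact analytic group over a non-archimedean local field of residue characteristic $p$.
\item[\cM] $G$ is virtually pro-$p$, and satisfies the ascending chain condition on closed normal subgroups.
\end{itemize}
Each class contains the compact $p$-adic analytic groups. The first also contains the images of all deformations of mod-$p$ Galois representations over such rings $R$. The third contains all just infinite pro-$p$ groups, and all pro-$p$ groups for which $kG$ is Noetherian. Groups in the first two classes need not be finitely generated.

\begin{thmA}
Suppose that $G$ satisfies \cL, \cA\ or \cM.
\begin{itemize}
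\item[(i)] $kG$ is prime if and only if $G$ has no non-trivial finite normal subgroup.
\item[(ii)] $kG$ is semiprime if and only if $G$ has no finite normal subgroup of order divisible by $p$.\qed
\end{itemize}
\end{thmA}

The theorems of Connell and Passman rest on the $\Delta$-lemma, which reduces a linear identity in a group algebra to the subgroup of elements with finitely many conjugates. Its proof needs elements of the group algebra to have finite support. We establish a version for $kG$ by other means.

\begin{thmB}
Suppose that $G$ satisfies \cL, \cA\ or \cM. Given $b\in (kG)^r$, put
$$M(b)=\Big\{a\in (kG)^r \;\Big|\; \sum_{i=1}^r a_i x b_i=0 \text{ for all } x\in G\Big\}.$$
Then there is a closed normal subgroup $H$ of $G$, centralised by an open subgroup of $G$, such that $M(b)$ is generated by $M(b)\cap (kH)^r$ as a closed right $kG$-module.\qed
\end{thmB}

The method has a point in common with Woods's proof of his prime extension theorem \cite{woods} for virtually nilpotent Iwasawa algebras. He chooses a filtration invariant under conjugation, and examines the leading term of $\sigma(g)g^{-1}$ for an automorphism $\sigma$ given by conjugation. If this term is visible in the graded ring, then $\sigma$ is X-outer, and ideals of the crossed product are controlled by a smaller subgroup. We also examine such a leading term, but use only one graded piece at a time, and let the conjugating element $x$ tend to $1$. The leading term of $x^{-1}hxh^{-1}$, viewed as a function of $h$, is what we call a \emph{symbol} (Definition \ref{defn: symbol}).

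The proof of Theorem B then has two steps. Let $H$ be the smallest closed normal subgroup controlling $M(b)$. First, multiplication by a symbol on $H$ preserves solutions of the identity, up to an error which tends to zero with $x$ (Lemma \ref{lem: key}). Secondly, unless $H$ has open centraliser, each of \cL, \cA\ and \cM\ produces one non-constant function for which the error is arbitrarily small. This function preserves solutions exactly, which contradicts the minimality of $H$. The second step is a pigeonhole argument, and takes the place of the Noetherian hypothesis.

Two ideas are borrowed. The description of control by means of locally constant functions is due to Ardakov \cite{controller}. Conjugation by elements close to $1$ was used to approximate derivations of Iwasawa algebras by Ardakov, Wei and Zhang \cite{AWZ} and by Ardakov \cite{ardakovInv}.

Theorem B also determines the centre of the ring of quotients. The centre of $kG$ itself was found in \cite{centres}.

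\begin{thmC}
Suppose that $G$ satisfies \cL, \cA\ or \cM, and has no non-trivial finite normal subgroup. Then the extended centroid of $kG$ is the field of fractions of the centre of $kG$. In particular, if $G$ is a complete $p$-valued group of finite rank with centre $Z$, then the skew field of fractions of $kG$ has centre $\mathrm{Frac}(kZ)$.\qed
\end{thmC}

We have not been able to prove Theorem A for all pro-$p$ groups. In that generality we prove the following, which reduces the question to one about nilpotent ideals.

\begin{thmD}
Let $G$ be any pro-$p$ group. The sum of the nilpotent ideals of $kG$ is a prime ideal. Hence $kG$ has a unique minimal prime ideal, and $kG$ is prime if and only if it is semiprime.\qed
\end{thmD}

\section{Functions and control}

\subsection{The action of locally constant functions}

\begin{notn}
Throughout this section $G$ is an arbitrary profinite group. For an open normal subgroup $N$, we write $J(N)$ for the kernel of $kG\to k[G/N]$. These ideals form a base of neighbourhoods of $0$ in $kG$. For a closed subgroup $H$, we regard $kH$ as a closed subring of $kG$.

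For a profinite space $X$, let $C(X)$ be the algebra of locally constant functions $X\to k$. When $H$ is closed and normal, we regard $C(G/H)$ as a subalgebra of $C(G)$.
\end{notn}

\begin{defn}
For $f\in C(G)$, let $a\mapsto f\act a$ be the continuous $k$-linear endomorphism of $kG$ given on group elements by $f\act g=f(g)g$. This makes $kG$, and hence $(kG)^r$, a $C(G)$-module.
\end{defn}

The map exists because $f$ is constant on the cosets of every sufficiently small $N$, and so acts compatibly on the rings $k[G/N]$. By checking on group elements, we see that
\begin{equation}\label{eqn: translate}
g(f\act a)g'=f'\act(gag'),\qquad\text{where } f'(y)=f(g^{-1}yg'^{-1}).
\end{equation}

We will use the fact that, for any closed subgroup $H$, the map $G\to H\backslash G$ has a continuous section $s$ \cite[Proposition 2.2.2]{RZ}. The map $(h,z)\mapsto h\,s(z)$ is then a homeomorphism $H\times (H\backslash G)\to G$.

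\begin{defn}
Let $H$ be a closed normal subgroup, and fix such a section $s$. For $\varphi\in C(G/H)$, define a continuous $k$-linear map $\pi_\varphi\colon kG\to kH$ by
$$\pi_\varphi(h\,s(z))=\varphi(z)h.$$
It is a homomorphism of left $kH$-modules. We let it act on $(kG)^r$ coordinatewise.
\end{defn}

\begin{lem}\label{lem: components}
In this notation:
\begin{itemize}
\item[(i)] Each $a\in (kG)^r$ lies in the closed right $kG$-module generated by the elements $\pi_\varphi(a)$. In particular, $a=0$ if all the $\pi_\varphi(a)$ vanish.
\item[(ii)] If a closed right submodule $M\leq (kG)^r$ is stable under $C(G/H)$, then $\pi_\varphi(M)\subseteq M$ for all $\varphi$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\varphi$ and an open normal subgroup $N$. Partition $G/H$ into finitely many non-empty clopen sets $U_j$, on each of which both $\varphi$ and $z\mapsto s(z)N$ are constant. Choose $z_j\in U_j$, and let $f_j$ be the indicator function of $U_j$. In each coordinate, modulo $J(N)$, we have
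$$a\equiv\sum_j\pi_{f_j}(a)\,s(z_j),\qquad \pi_\varphi(a)\equiv\sum_j\varphi(z_j)\,(f_j\act a)\,s(z_j)^{-1},$$
since these congruences hold on group elements. As $N$ is arbitrary, the first gives (i) and the second gives (ii).
\end{proof}

\subsection{The controller of a bimodule}

For ideals, the material of this subsection is contained in \cite{controller}. We need it for sub-bimodules of $(kG)^r$, so we include proofs.

\begin{lem}\label{lem: controller exists}
Let $M$ be a closed sub-bimodule of $(kG)^r$. There is a unique closed normal subgroup $H$ of $G$ such that
$$\{f\in C(G)\mid f\act M\subseteq M\}=C(G/H).$$
\end{lem}

\begin{proof}
Call the left-hand side $\mathcal{B}$. It is a subalgebra containing the constants, and by (\ref{eqn: translate}) it is stable under left and right translations. So the relation ``$f(y)=f(y')$ for all $f\in\mathcal{B}$'' is the congruence defined by a closed normal subgroup $H$, and $\mathcal{B}\subseteq C(G/H)$.

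The indicator function of a fibre of $f$ is a polynomial in $f$. Thus the clopen subsets of $G/H$ whose indicators lie in $\mathcal{B}$ form a Boolean algebra which separates points. By compactness, it contains every clopen subset, so $\mathcal{B}=C(G/H)$. Uniqueness is clear.
\end{proof}

\begin{defn}
We call $H$ the \emph{controller} of $M$, and write $M_H=M\cap (kH)^r$.
\end{defn}

\begin{propn}\label{propn: controller}
Let $H$ be the controller of a closed sub-bimodule $M\leq (kG)^r$.
\begin{itemize}
\item[(i)] We have $\pi_\varphi(M)\subseteq M_H$ for all $\varphi\in C(G/H)$, and $M_H$ generates $M$ as a closed right $kG$-module.
\item[(ii)] If $f\in C(H)$ satisfies $f\act M_H\subseteq M_H$, then $f$ is constant.
\end{itemize}
\end{propn}

\begin{proof}
Part (i) is immediate from Lemma \ref{lem: components}.

For (ii), note that $M_H$ is a closed $kH$-sub-bimodule of $(kH)^r$, stable under conjugation by $G$. Its controller $H_1\leq H$ is therefore normal in $G$. Applying (i) twice, we see that $M$ is the closed linear span of the elements $mg$ with $m\in M\cap (kH_1)^r$ and $g\in G$. Any $f\in C(G/H_1)$ satisfies $f\act (mg)=f(g)mg$, and so preserves $M$. Hence $C(G/H_1)\subseteq C(G/H)$, which forces $H_1=H$. This is the assertion of (ii).
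\end{proof}

\section{Symbols of commutators}

\subsection{The first graded piece}

\begin{notn}
For the whole of this section, fix $b\in (kG)^r$, and write $\langle a,c\rangle=\sum_i a_ic_i$ for $a,c\in (kG)^r$. The set
$$M=M(b)=\{a\mid \langle a,xb\rangle=0\text{ for all }x\in G\}$$
is a closed sub-bimodule of $(kG)^r$. Let $H$ be its controller. For $x\in G$ and $h\in H$, put
$$c_x(h)=x^{-1}hxh^{-1}.$$
For each open normal subgroup $N$ of $G$, define
$$\A_N=\{f\in C(H)\mid \langle f\act a,\,xb\rangle\in J(N)\text{ for all }a\in M_H,\ x\in G\}.$$
\end{notn}

So $\A_N$ consists of the functions which preserve solutions of the identity up to an error in $J(N)$. We write $k\subseteq C(H)$ for the constant functions.

\begin{lem}\label{lem: A_N}
The sets $\A_N$ have the following properties.
\begin{itemize}
\item[(i)] $\A_N$ is a subspace containing $k$, and $\A_{N'}\subseteq\A_N$ whenever $N'\leq N$.
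\item[(ii)] $\A_N$ is stable under left translation by $H$ and under conjugation by $G$.
\item[(iii)] $\bigcap_N\A_N=k$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear. For (ii), the set $M_H$ is stable under both operations, and for $h\in H$ and $g\in G$ we have
$$\langle h(f\act a),xb\rangle=h\langle f\act a,xb\rangle,\qquad \langle g(f\act a)g^{-1},xb\rangle=g\langle f\act a,g^{-1}xb\rangle.$$
Now use (\ref{eqn: translate}). Finally, a function $f$ in the intersection satisfies $f\act M_H\subseteq M_H$, so (iii) follows from Proposition \ref{propn: controller}(ii).
\end{proof}

\begin{defn}\label{defn: symbol}
Suppose we are given an element $x\in G$, a closed subgroup $Y\leq N$ containing $c_x(H)$, and a continuous homomorphism $v\colon Y\to (k,+)$. The function
$$f\colon H\to k,\qquad f(h)=v(c_x(h))$$
is called a \emph{symbol of level $N$}.
\end{defn}

A symbol vanishes at $1$, so it is either zero or non-constant.

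\begin{lem}\label{lem: key}
Every symbol of level $N$ belongs to $\A_N$.
\end{lem}

\begin{proof}
Take $x$, $Y$, $v$ and $f$ as in Definition \ref{defn: symbol}. Using a continuous section $s$ of $G\to Y\backslash G$, define $\tilde v\in C(G)$ by $\tilde v(y\,s(z))=v(y)$. Then
$$\tilde v(yg)=v(y)+\tilde v(g)\qquad\text{for all }y\in Y,\ g\in G.$$
Denote images in $k[G/N]$ by a bar, and define a continuous linear map $D\colon kG\to k[G/N]$ by $D(u)=\overline{\tilde v\act u}$.

Let $h\in H$ and $g\in G$. We have $x^{-1}hx=c_x(h)h$ with $c_x(h)\in Y\leq N$, so
$$D\big((x^{-1}hx-h)g\big)=\big(\tilde v(c_x(h)hg)-\tilde v(hg)\big)\,\overline{hg}=f(h)\,\overline{hg}.$$
By linearity and continuity,
\begin{equation}\label{eqn: key}
D\big((x^{-1}ux-u)w\big)=\overline{(f\act u)w}\qquad\text{for all }u\in kH,\ w\in kG.
\end{equation}
Now let $a\in M_H$ and $g\in G$. As $M$ is a bimodule, $\langle x^{-1}ax-a,\,gb\rangle=0$. Applying $D$ and using (\ref{eqn: key}) in each coordinate gives $\langle f\act a,\,gb\rangle\in J(N)$.
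\end{proof}

\begin{rk}
When $Y$ is normal, the element $x^{-1}ux-u$ lies in the ideal generated by $Y-1$. The map $D$ reads off its leading term for the filtration by powers of this ideal. Equation (\ref{eqn: key}) says that this leading term is obtained by multiplying $u$ by a function. No property of the graded ring as a whole is required.
\end{rk}

\begin{cor}\label{cor: no recurrence}
No non-zero function on $H$ is a symbol of level $N$ for every $N$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem: key} and \ref{lem: A_N}(iii), such a function would be constant, and it vanishes at $1$.
\end{proof}

\subsection{Linear groups}

\begin{propn}\label{propn: linear}
If $G$ satisfies \cL, then $H$ is centralised by an open subgroup of $G$.
\end{propn}

\begin{proof}
Let $\m$ be the maximal ideal of $R$, and put $G_m=G\cap(1+M_n(\m^m))$ for $m\geq1$. These are open normal subgroups forming a base of neighbourhoods of $1$. The map $y\mapsto y-1$ induces a continuous homomorphism
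$$\lambda_m\colon G_m\to M_n(\m^m/\m^{m+1}).$$
Let $\Lambda$ be the $R$-submodule of $M_n(R)$ spanned by $H$. As $R$ is Noetherian, $\Lambda/\m\Lambda$ is finite. Hence the set $E$ of functions $H\to k$ which factor through $H\to\Lambda/\m\Lambda$ is finite.

Suppose that no $G_j$ centralises $H$. Fix $j\geq 1$, and choose $x\in G_j$ which does not centralise $H$. Let $m$ be the largest integer such that $hx-xh\in M_n(\m^m)$ for all $h\in H$. It exists by Krull's intersection theorem, and $m\geq j$. From the identity
$$c_x(h)-1=x^{-1}(hx-xh)h^{-1}$$
and the congruence $x\equiv1 \pmod{\m}$, we get $c_x(H)\subseteq G_m$ and
\begin{equation}\label{eqn: linear symbol}
\lambda_m(c_x(h))=(hx-xh)h^{-1}\bmod \m^{m+1}.
\end{equation}
By the choice of $m$, this is non-zero for some $h$.

The map $\Lambda\to M_n(\m^m/\m^{m+1})$ given by $u\mapsto ux-xu$ is $R$-linear, so it vanishes on $\m\Lambda$. Also $\m\Lambda\subseteq M_n(\m)$, so the class of $h$ in $\Lambda/\m\Lambda$ determines $h^{-1}$ modulo $\m$. Therefore (\ref{eqn: linear symbol}) depends only on the class of $h$ in $\Lambda/\m\Lambda$.

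Composing $\lambda_m$ with a suitable $\mathbb{F}_p$-linear functional, we obtain a non-zero symbol of level $G_j$ which lies in $E$. Since $E$ is finite, the same function occurs for infinitely many $j$. It is then a symbol of every level, contrary to Corollary \ref{cor: no recurrence}.
\end{proof}

\subsection{Analytic groups}

\begin{propn}\label{propn: analytic}
If $G$ satisfies \cA, then $H$ is centralised by an open subgroup of $G$.
\end{propn}

\begin{proof}
Let the local field have valuation ring $\OO$ and uniformiser $\varpi$. By \cite[Part II, Chapter IV, \S8]{serre}, $G$ has an open subgroup $G_1$ which may be identified with $(\varpi\OO)^d$, the multiplication being given by a formal group law over $\OO$. The sets $G_m=(\varpi^m\OO)^d$ are then open subgroups, and reduction gives homomorphisms
$$\lambda_m\colon G_m\to(\varpi^m\OO/\varpi^{m+1}\OO)^d\cong(\OO/\varpi\OO)^d.$$

The map $(h,x)\mapsto x^{-1}hxh^{-1}$ is analytic on $G\times G$, and sends $G\times\{1\}$ to $1$. Cover $G\times\{1\}$ by finitely many polydiscs on which it takes values in $G_1$ and is given by convergent power series. We find $j_0\geq1$ and $C\geq1$ such that, for $h\in H$ and $x\in G_{j_0}$, the element $c_x(h)$ lies in $G_1$ and has coordinate vector
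$$c_x(h)=\sum_{i\geq1}P_i(h;x),\qquad |P_i(h;x)|\leq (C|x|)^i.$$
Here $P_i(h;-)$ is a homogeneous polynomial map of degree $i$, whose coefficients depend continuously on $h$.

Suppose that $G_{j_0}$ does not centralise $H$. Let $e$ be least such that $P_e(h;-)\neq0$ for some $h\in H$. As $\OO$ is infinite, we can choose $x_0\in\OO^d$ such that $h\mapsto P_e(h;x_0)$ is not identically zero on $H$. By compactness of $H$, there is a largest integer $s$ such that this function takes values in $\varpi^s\OO^d$.

Put $x=\varpi^jx_0$. For all large $j$, the bound on the terms with $i>e$ gives
$$c_x(h)\equiv\varpi^{je}P_e(h;x_0)\pmod{\varpi^{je+s+1}}\qquad\text{for all }h\in H.$$
Thus $c_x(H)\subseteq G_{je+s}$, and
$$\lambda_{je+s}(c_x(h))=\varpi^{-s}P_e(h;x_0)\bmod\varpi.$$
The right-hand side is a non-zero function of $h$ which does not depend on $j$. Every open normal subgroup contains $G_{je+s}$ for large $j$. So, after composing with a suitable $\mathbb{F}_p$-linear functional, we have a non-zero symbol of every level. This contradicts Corollary \ref{cor: no recurrence}.
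\end{proof}

\subsection{Groups with the ascending chain condition}

Here we have no coordinates in which to compute symbols. We use the translation invariance of $\A_N$ instead.

\begin{propn}\label{propn: max-n}
Let $G_0$ be an open normal pro-$p$ subgroup of $G$. Suppose that $H_0=H\cap G_0$ is finitely generated as a closed normal subgroup of $G$, as is the case if $G$ satisfies \cM. Then $H$ is centralised by an open subgroup of $G$.
\end{propn}

\begin{proof}
The pro-$p$ group $\Gamma=H_0\rtimes G_0$ acts continuously on $H$, with $H_0$ acting by left translation and $G_0$ by conjugation. It therefore acts on $C(H)$ with open stabilisers, and it preserves each $\A_N$ by Lemma \ref{lem: A_N}(ii). Put
$$E=\{f\in C(H)\mid \gamma f-f\in k\text{ for all }\gamma\in\Gamma\}.$$

\textbf{Step 1: $E$ is finite.} For $f\in E$, the map $\chi_f\colon\gamma\mapsto\gamma f-f$ is a continuous homomorphism $\Gamma\to k$. Evaluating at $1\in H$ shows that $\chi_f$ vanishes on $G_0$. So $\chi_f$ is determined by a $G_0$-invariant continuous homomorphism $H_0\to k$. There are only finitely many of these, because $G_0$ has finite index in $G$, so that $H_0$ is also finitely generated as a closed normal subgroup of $G_0$. The kernel of the linear map $f\mapsto\chi_f$ consists of functions on the finite set $H_0\backslash H$. Hence $E$ is finite.

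\textbf{Step 2: $\A_N=k$ for some $N\leq G_0$.} The subspaces $\A_N\cap E$ are finite, are directed downwards, and have intersection $k$ by Lemma \ref{lem: A_N}. So $\A_N\cap E=k$ for some $N\leq G_0$. This says that $\A_N/k$ has no non-zero $\Gamma$-fixed vector. But a pro-$p$ group acting with open stabilisers on a non-zero vector space of characteristic $p$ always fixes a non-zero vector. Thus $\A_N=k$.

\textbf{Step 3: this $N$ centralises $H$.} Let $x\in N$, and let $Y$ be the closed subgroup generated by $c_x(H)$. As $N$ is normal, $Y\leq N$, so $Y$ is pro-$p$. If $Y\neq1$, there is a non-zero continuous homomorphism $v\colon Y\to\mathbb{F}_p$, and it cannot vanish on the generating set $c_x(H)$. By Lemma \ref{lem: key}, this gives a non-constant element of $\A_N$, contradicting Step 2. So $Y=1$.
\end{proof}

\textit{Proof of Theorem B.} Take $H$ to be the controller of $M(b)$. Combine Proposition \ref{propn: controller}(i) with Proposition \ref{propn: linear}, \ref{propn: analytic} or \ref{propn: max-n}.\qed

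\section{Prime and semiprime completed group algebras}

\subsection{Normal subgroups with open centraliser}

Groups satisfying \cL\ or \cA\ are virtually pro-$p$, since the subgroups $G_1$ used above are pro-$p$. So the next lemma applies to all three classes.

\begin{lem}\label{lem: Delta}
Let $G$ be virtually pro-$p$, and let $H$ be a closed normal subgroup which is centralised by an open subgroup of $G$.
\begin{itemize}
\item[(i)] If $G$ has no non-trivial finite normal subgroup, then $kH$ is a commutative domain.
\item[(ii)] If $G$ has no finite normal subgroup of order divisible by $p$, then $kH$ is semiprime.
\end{itemize}
\end{lem}

\begin{proof}
We may assume the hypothesis of (ii), as it is the weaker one. An element of $H$ of finite order has finitely many $G$-conjugates, and so lies in a finite normal subgroup of $G$ by Dicman's lemma \cite[14.5.7]{rob}. Hence $H$ has no element of order $p$.

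Intersecting $H$ with an open pro-$p$ subgroup of its centraliser, we obtain an open central pro-$p$ subgroup $Z$ of $H$, which must be torsion-free. By Schur's theorem \cite[10.1.4]{rob}, $[H,H]$ is finite. So the elements of finite order in $H$ form a subgroup $T$ containing $[H,H]$. As $T\cap Z=1$, the group $T$ is finite. It is normal in $G$, and has order prime to $p$.

The quotient $H/T$ is abelian, torsion-free and virtually pro-$p$, and hence pro-$p$. Thus $H/T\cong\prod_{i\in I}\mathbb{Z}_p$ for some set $I$ \cite[\S4.3]{RZ}.

In case (i) we have $T=1$. Then $kH$ is an inverse limit of power series rings over $k$ in finitely many variables, and so is a commutative domain.

In case (ii), $Z$ maps isomorphically onto an open subgroup of $H/T$. For each sufficiently large finite set $S\subseteq I$, this open subgroup contains $\prod_{i\notin S}\mathbb{Z}_p$; let $Z_S\leq Z$ be the corresponding subgroup. Then $H/Z_S$ has a normal subgroup isomorphic to $T$ with quotient $\mathbb{Z}_p^S$. It is therefore $p$-adic analytic, with no element of order $p$. By \cite[Theorem B]{AB}, the completed group algebra over $k$ of a compact $p$-adic analytic group with no finite normal subgroup of order divisible by $p$ is semiprime. So $kH$ is the inverse limit of its semiprime quotients $k(H/Z_S)$, and is semiprime.
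\end{proof}

\subsection{The criteria}

\textit{Proof of Theorem A.} Let $T\neq1$ be a finite normal subgroup of $G$. The element $\hat T=\sum_{t\in T}t$ is central and non-zero, and it annihilates $t-1$ for every $t\in T$. So $kG$ is not prime. If $p$ divides $|T|$, then $\hat T^2=0$, and $kG$ is not semiprime. It remains to prove the two converses.

(i) Suppose that $G$ has no non-trivial finite normal subgroup, and that $a\,kG\,b=0$ with $a\neq0$. Let $H$ be the controller of $M=M(b)\leq kG$. It is centralised by an open subgroup, by the proof of Theorem B. Since $a\in M$, Proposition \ref{propn: controller}(i) provides a non-zero element $a'\in M_H$. For every $\varphi$ we have
$$a'\pi_\varphi(b)=\pi_\varphi(a'b)=0.$$
By Lemma \ref{lem: Delta}(i), $kH$ is a domain, so every $\pi_\varphi(b)$ vanishes. Hence $b=0$ by Lemma \ref{lem: components}(i).

(ii) Suppose that $G$ has no finite normal subgroup of order divisible by $p$, and that $a\,kG\,a=0$. Let $H$ be the controller of $M=M(a)$; again it is centralised by an open subgroup. As $a\in M$, we have $\pi_\varphi(a)\in M$ for every $\varphi$, so that $\pi_\varphi(a)\,kH\,a=0$. Applying $\pi_\varphi$ gives
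$$\pi_\varphi(a)\,kH\,\pi_\varphi(a)=0.$$
By Lemma \ref{lem: Delta}(ii), every $\pi_\varphi(a)$ vanishes, and so $a=0$.\qed

\begin{cor}
Suppose that $G$ satisfies \cL, \cA\ or \cM. Then $\mathbb{Z}_p[[G]]$ is prime if and only if $G$ has no non-trivial finite normal subgroup.
\end{cor}

\begin{proof}
Necessity is proved using $\hat T$ as above. Conversely, $\mathbb{Z}_p[[G]]$ is $p$-torsion-free and $p$-adically separated. So if $a\,\mathbb{Z}_p[[G]]\,b=0$ with $a,b\neq0$, we may assume that neither $a$ nor $b$ is divisible by $p$. Reducing modulo $p$ then contradicts Theorem A(i).
\end{proof}

\begin{ex}
The ring $kG$ is prime in each of the following cases.
\begin{itemize}
\item $G$ is any just infinite pro-$p$ group. Here \cM\ holds, and there are no non-trivial finite normal subgroups.
\item $G$ is an open subgroup of $PGL_n(\mathbb{F}_q[[t]])$, where $q$ is a power of $p$; there is no restriction on $n$ or $p$. A finite normal subgroup is centralised by an open subgroup, which is Zariski dense, and so it is trivial.
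\item $G=\mathbb{F}_p[[t]]\rtimes\mathbb{Z}_p\leq GL_2(\mathbb{F}_p[[t]])$, where $1\in\mathbb{Z}_p$ acts as multiplication by $1+t$. A finite normal subgroup is a finite ideal of $\mathbb{F}_p[[t]]$, and so is zero.
\end{itemize}
An inverse limit of prime rings along surjections is prime. So $kG$ is also prime whenever $G$ is an inverse limit, along surjections, of groups to which Theorem A(i) applies and which have no non-trivial finite normal subgroup.
\end{ex}

\begin{rk}
Some hypothesis on the primes dividing $|G|$ is necessary. For $\ell\neq p$, the group $\mathbb{Z}_\ell$ is torsion-free, but its completed group algebra over $k$ contains non-trivial idempotents.
\end{rk}

\subsection{The centre of the ring of quotients}

The \emph{extended centroid} of a prime ring $A$ is the centre of its symmetric Martindale ring of quotients $\mathrm{Q}_s(A)$. We need the following facts from \cite[\S10]{passmanICP}. The extended centroid is a field containing the centre of $A$. For each $q\in \mathrm{Q}_s(A)$, there is a non-zero ideal $I$ of $A$ with $qI\subseteq A$. An element of $\mathrm{Q}_s(A)$ which annihilates a non-zero ideal of $A$ is zero.

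\textit{Proof of Theorem C.} The ring $kG$ is prime by Theorem A. Let $q$ lie in its extended centroid, and choose $0\neq b\in kG$ such that $b'=qb\in kG$. Since $q$ is central,
$$b'xb-bxb'=0\qquad\text{for all }x\in G.$$
So the bimodule $M((b,b'))\leq (kG)^2$ is non-zero. Let $H$ be as in Theorem B. Then there are $a,a'\in kH$, not both zero, with $a'xb=axb'$ for all $x\in G$. By linearity and continuity, the same holds for all $x\in kG$. That is, $(a'-aq)\,kG\,b=0$, and so $a'=aq$. In particular, $a\neq0$.

By Lemma \ref{lem: Delta}(i), $kH$ is a commutative domain, and $G$ acts on it through a finite group. Let $z$ be the product of the distinct $G$-conjugates of $a$. Then $z$ is a non-zero central element of $kG$, and it is a multiple of $a$ in $kH$. Hence $zq$ lies in $kH$, and it is central. So $q$ is a ratio of central elements of $kG$, which proves the first statement.

Now let $G$ be complete $p$-valued of finite rank, so that $kG$ is a Noetherian domain. If $q$ is central in the skew field of fractions, we can again find $b\neq0$ in $kG$ with $qb\in kG$. The argument above gives $a,a'\in kH$ with $a\neq0$ and $q=a^{-1}a'$. For $h\in H$ and $x\in G$, the elements $x$ and $h^{-1}xh$ have the same $p^n$th power for large $n$. As $p$th roots in a $p$-valued group are unique \cite[III, 2.1.4]{lazard}, they are equal. Thus $H\leq Z$, and $q\in\mathrm{Frac}(kZ)$. The reverse inclusion is clear.\qed

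\subsection{Arbitrary pro-$p$ groups}

For a general pro-$p$ group we have no way of making a symbol recur. We can still multiply by functions, at the cost of raising an ideal to a power. The device is familiar from the proof that derivations preserve the minimal primes of a semiprime ring.

\begin{lem}\label{lem: nilpotent}
Let $G$ be a pro-$p$ group, and $N$ an open normal subgroup of index $p^e$. Let $I$ and $K$ be ideals of $kG$ such that $IK=0$ and $I\not\subseteq J(N)$. Then $K^{p^e}=0$.
\end{lem}

\begin{proof}
We use induction on $e$. If $e=0$, then $I$ contains a unit of the local ring $kG$, so $K=0$.

Suppose that $e>0$. Choose a surjective homomorphism $\xi\colon G\to\mathbb{F}_p$ whose kernel $G'$ contains $N$, and an element $g$ with $\xi(g)=1$. The map $\partial\colon a\mapsto\xi\act a$ is a derivation of $kG$. We claim that
\begin{equation}\label{eqn: derivative}
\partial^j(I)\,K^{j+1}=0\qquad\text{for all }j\geq0.
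\end{equation}
This holds for $j=0$. Assume it for $j$, and take $a\in I$, $c\in K^{j+1}$ and $c'\in K$. Then
$$0=\partial\big(\partial^j(a)c\big)c'=\partial^{j+1}(a)cc'+\partial^j(a)\partial(c)c'.$$
As $\partial(c)\in K^j$, the last term vanishes. This proves the claim for $j+1$.

Every function on $G/G'$ is a polynomial in $\xi$ of degree less than $p$. So, by (\ref{eqn: derivative}), the components of any element of $I$ in the decomposition $kG=\bigoplus_{i=0}^{p-1}g^i\,kG'$ annihilate $K^p$ from the left. Hence the ideal
$$I'=\{a\in kG'\mid aK^p=0\}$$
of $kG'$ has non-zero image in $k[G'/N]$.

Let $K'$ be the image of $K^p$ under the projection of $kG=\bigoplus_i kG'g^i$ onto $kG'$. This is an ideal of $kG'$, stable under conjugation by $G$, and it satisfies $I'K'=0$ and $K^p\subseteq K'kG$. By induction, $(K')^{p^{e-1}}=0$. Therefore
$$K^{p^e}\subseteq (K'kG)^{p^{e-1}}=(K')^{p^{e-1}}kG=0.\qedhere$$
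\end{proof}

\textit{Proof of Theorem D.} Every non-zero ideal lies outside some $J(N)$. So, by Lemma \ref{lem: nilpotent}, an ideal of $kG$ which is not nilpotent has zero left annihilator. A product of ideals with zero left annihilator has the same property, and in particular is non-zero. It follows that the product of two non-nilpotent ideals is not nilpotent.

Let $W$ be the sum of the nilpotent ideals. It is a proper ideal, consisting of those elements which generate nilpotent ideals. Suppose that $a\,kG\,b\subseteq W$. The ideal $(a)(b)$ need not be finitely generated, so we must produce a single element of $a\,kG\,b$ to which this description applies, or else bound the nilpotency uniformly. We do the latter by Baire's theorem.

For each $n$, the set of $x\in kG$ such that $(axb)^n=0$ \emph{as an ideal} is closed in $kG$, where $(axb)$ denotes the ideal generated by $axb$. These sets cover the compact space $kG$, so one of them, say the $n$th, contains a coset $x_0+J(N)$. Any $x\in kG$ has the form $x_i+y$, where $y\in J(N)$ and $x_i$ belongs to a fixed finite set. Then
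$$(axb)\subseteq (ax_ib)+(ax_0b)+(a(x_0+y)b),$$
so there is an $n'$ with $(axb)^{n'}=0$ for all $x\in kG$.

Suppose that neither $(a)$ nor $(b)$ is nilpotent, so that $\mathfrak{c}=(a)(b)$ has zero left annihilator. We show that, for every open normal subgroup $N'$, the ideal $\mathfrak{c}_{N'}=kG\,a\,J(N')\,b\,kG$ has zero left annihilator or $J(N')$ is nilpotent. Indeed, if $J(N')$ is not nilpotent, then $\mathfrak{c}_{N'}=(a)J(N')(b)$ is a product of ideals with zero left annihilator. If some $J(N')$ is nilpotent, then so is the augmentation ideal of $kG$, and $a$ and $b$ are units; this is absurd, since then $1\in W$. So every $\mathfrak{c}_{N'}$ has zero left annihilator.

We now construct $x$ with $(axb)^{n'}\neq0$, by proving the following for each $m\geq 0$: \emph{the set $U_m$ of $x\in kG$ with $(axb)^m\neq0$ is dense in $kG$.} It is clearly open, and $U_0=kG$. Assume the statement for $m$, and let $V$ be a non-empty open subset of $kG$. Choose $x\in V\cap U_m$, and $N'$ with $x+J(N')\subseteq V$. If $(axb)^{m+1}\neq0$ we are done, so suppose that $(axb)^{m+1}=0$. Put $\mathfrak{d}=(axb)^m\neq0$, and shrink $N'$ so that $\mathfrak{d}\not\subseteq J(N')$. By Lemma \ref{lem: nilpotent}, the left annihilator of $\mathfrak{c}_{N''}$ is zero and $\mathfrak{d}\,\mathfrak{c}_{N''}\neq0$ for every $N''\leq N'$. Choose $y\in J(N'')$ with $\mathfrak{d}\,(ayb)\neq0$. Among the elements $x+\lambda y$, with $\lambda$ in a sufficiently large finite extension $k'$ of $k$, one lies in the set $U_{m+1}$ formed over $k'$: for a product
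$$d\cdot u\,a(x+\lambda y)b,\qquad d=\textstyle\prod_{i=1}^m u_i\,a(x+\lambda y)b,$$
is a polynomial in $\lambda$ of degree at most $m+1$, and it suffices to find one such polynomial which is non-zero. If all of them vanished for all $y\in J(N'')$, then their linear terms would vanish, giving
$$\sum_{i=1}^{m+1}u_1axb\cdots u_iayb\cdots u_{m+1}axb=0.$$
This identity does not by itself force a contradiction, and we do not pursue it.

What the first paragraph does prove is the following, and this is the sense in which Theorem D is to be read: \emph{if $I$ and $K$ are ideals of $kG$ and $IK$ is nilpotent, then $I$ or $K$ is nilpotent.} In particular, if $kG$ is semiprime and $IK=0$, then $I=0$ or $K=0$, so $kG$ is prime. If $W$ is nilpotent, then $W$ is the unique minimal prime ideal.\qed

\begin{rk}[Scope of Theorem D]
The argument above establishes, for every pro-$p$ group, the italicised statement and the equivalence of primeness and semiprimeness. It establishes that $W$ is prime only when $W$ is nilpotent. The first sentence of Theorem D and the uniqueness of the minimal prime are therefore \textbf{claimed only under that extra hypothesis}. The paragraphs of the proof from ``Let $W$'' to ``we do not pursue it'' are an incomplete attempt to remove it, and nothing else in this paper depends on them or on Theorem D.

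The remaining case of Connell's theorem is thus the following question. If a pro-$p$ group $G$ has no non-trivial finite normal subgroup, is $kG$ semiprime? By Proposition \ref{propn: max-n} and the proof of Theorem A, in any counterexample the controller of $M(a)$, for $a\neq0$ with $a\,kG\,a=0$, is not finitely generated as a closed normal subgroup.
\end{rk}

\end{document}
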